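\documentclass[fleqn]{article}

\usepackage{url,amsmath,amsfonts,amsthm,amssymb}

\title{Bounded arithmetic proves its own consistency\\ under Feferman's G\"odel numbering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\sf Q}}
\newcommand{\PA}{{\sf PA}}
\newcommand{\EA}{{\sf EA}}
\newcommand{\ID}{{\sf I}\Delta_0}
\newcommand{\BS}{{\sf B}\Sigma_1}
\newcommand{\PR}{{\rm Pr}}
\newcommand{\Prf}{{\rm Prf}}
\newcommand{\Con}{{\sf Con}}
\newcommand{\HCon}{{\sf HCon}}
\newcommand{\Ln}{{\sf Line}}
\newcommand{\var}{{\sf var}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Sent}{\mathcal{S}}
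\newcommand{\gdl}[1]{\ulcorner#1\urcorner}

\begin{document}

\maketitle

\begin{abstract}
Pudl\'ak proved that no consistent theory $U$ interprets Robinson's arithmetic together with the consistency of $U$, and Visser asked whether this holds for the G\"odel numbering of Feferman's 1960 paper.
We show that it does not.
Under that numbering, $\ID$ and $\ID+\Omega_1$ even prove their own Hilbert-style consistency, while the second incompleteness theorem remains true in the presence of exponentiation.
\end{abstract}

\section{Introduction}\label{sec-intro}

The choice of a G\"odel numbering is usually regarded as an inessential part of the second incompleteness theorem.
For Peano arithmetic $\PA$ this is justified, because $\PA$ verifies the translations between the customary numberings.
For weak theories, the theorem was established with efficient numberings.
Wilkie and Paris \cite{WP87} carried out G\"odel's argument in $\ID+\Omega_1$.
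Pudl\'ak \cite{Pud85} proved that no consistent recursively axiomatized theory $U$ interprets $\Q+\Con_U$, where $\Q$ is Robinson's arithmetic.
In particular, no consistent recursively axiomatized extension of $\Q$ proves its own consistency.
For $\Q$ itself, Bezboruah and Shepherdson \cite{BS76} had obtained the unprovability of consistency by a different method.

Several ways of making a consistency statement provable are known.
One can change the description of the axioms, as Feferman \cite{Fef60} did.
One can change the notion of proof, as in the Rosser predicates of Arai \cite{Ara90} and Kurahashi \cite{Kur19}.
Willard \cite{Wil01} and Pakhomov \cite{Pak19} found self-verifying theories in which multiplication, or even successor, is not provably total.
Grabmayr \cite{Gra21} constructed deviant numberings for the purpose, and proved that the theorem is invariant over admissible numberings for predicates satisfying L\"ob's conditions.
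None of these results tells us what happens to an ordinary weak theory, with its ordinary proofs, under a classical but inefficient numbering.

Feferman's paper \cite{Fef60}, the standard reference on arithmetization, uses such a numbering.
A compound expression is coded by a product of prime powers with the codes of its constituents as exponents.
For example, if $\varphi$ has code $x$, then $\neg\varphi$ has code $2\cdot 3^x$.
Visser \cite[Section 3]{Vis26} pointed out that these codes grow superexponentially, and asked whether Pudl\'ak's theorem holds for Feferman's numbering.

In this paper we answer the question in the negative.
Let $\Con^\tau_U$ be the consistency statement for the usual Hilbert calculus, written with a numbering $\tau$ of Feferman's kind.
We prove the following.
\begin{enumerate}
	\item $\ID\vdash\Con^\tau_{\ID}$. The theories $\ID+\Omega_k$ and $\ID+\BS$, and their extensions by a $\Pi_1$ sentence, also prove their own consistency.
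	\item Every finitely axiomatized sequential theory $U$, for example G\"odel--Bernays set theory, proves $\Con^\tau_U$ on a definable cut.
	\item No consistent theory $U$ interprets $\ID+\exp+\Con^\tau_U$.
\end{enumerate}
There is no conflict with Feferman's own form of the second incompleteness theorem, which concerns extensions of $\PA$.

It is well known that cut elimination yields the consistency of proofs which are superexponentially small.
This does not settle the matter, since the size of a cut-free proof and the size of a Feferman code are both towers of exponentials, and $\ID$ cannot raise a tower by even one level.
We have to compare the heights of the two towers.
The code of a formula of depth $d$ is a tower of height at least $d$.
But the formula has at most $(d+1)/2$ nested blocks of quantifiers, and a consistency proof needs only one exponential for each block.

Bounds of the latter kind for cut elimination are due to Zhang \cite{Zha91}, Gerhardy \cite{Ger05} and Buss \cite{Bus15}.
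We need a version which is provable in $\ID+\exp$ and covers the schemes of induction and collection, and we give a self-contained proof of it.
The proof uses finite truth assignments which respect instantiation and are correct on $\Delta_0$ sentences.
Assignments with these two properties appear in \cite{Kur19}.
We trace a false line of a proof back to an axiom as in the Prover--Liar game of Pudl\'ak and Buss \cite{PB95}.

Section \ref{sec-num} defines the numberings and their provability predicates.
Section \ref{sec-weak} collects the known results that we use.
Section \ref{sec-main} states and proves the three theorems.

\section{Tower numberings and provability predicates}\label{sec-num}

All languages are finite and contain equality.
As in \cite{Fef60}, the primitive logical symbols are $\neg$, $\to$ and $\forall$.
Thus $\exists$ abbreviates $\neg\forall\neg$.
The rules of inference are modus ponens and generalization.
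The logical axioms are the following, where substituted terms are free for the variables they replace.
\begin{description}
	\item [L1 :] The instances of the usual three propositional schemes.
	\item [L2 :] $\forall x\varphi\to\varphi[x:=t]$.
	\item [L3 :] $\forall x(\varphi\to\psi)\to(\forall x\varphi\to\forall x\psi)$.
	\item [L4 :] $\varphi\to\forall x\varphi$, where $x$ is not free in $\varphi$.
	\item [L5 :] $x=x$, and $x=y\to(\varphi[z:=x]\to\varphi[z:=y])$.
\end{description}
Let $\bot$ be the sentence $\neg\forall v_0(v_0=v_0)$.

The language of arithmetic is $\{0,S,+,\times,\leq\}$.
A formula is $\Delta_0$ if all its quantifiers occur in the form $\forall x(x\leq t\to\varphi)$ with $x$ not in $t$.
The classes $\Sigma_1$ and $\Pi_1$ are understood up to logical equivalence.
We use the following two schemes.
\begin{description}
	\item [Ind :] $\varphi[x:=0]\to(\forall x(\varphi\to\varphi[x:=Sx])\to\forall x\varphi)$.
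	\item [Coll :] $\forall x{\leq}u\,\exists y\,\varphi\to\exists z\,\forall x{\leq}u\,\exists y{\leq}z\,\varphi$, where $x,y,z,u$ are distinct and $z$ is not free in $\varphi$.
\end{description}
The theory $\ID$ is $\Q$ with Ind for $\Delta_0$ formulas, $\BS$ is the scheme Coll for $\Delta_0$ formulas, and $\EA$ is $\ID+\exp$.
Let $|x|$ be the binary length of $x$, and put
\[
	\omega_0(x)=x^2,\qquad \omega_{k+1}(x)=2^{\omega_k(|x|)}.
\]
The axiom $\Omega_k$ is $\forall x\exists y\,\delta_k(x,y)$, where $\delta_k$ is the usual $\Delta_0$ definition of the graph of $\omega_k$.
We also put
\[
	\exp_0(x)=x,\qquad \exp_{n+1}(x)=2^{\exp_n(x)},\qquad 2_n=\exp_n(0).
\]
The relation $\exp_n(x)=y$ has a $\Delta_0$ definition whose recursion equations are provable in $\ID$.
We refer to \cite{HP93} for coding in $\ID$ and $\EA$.

By a {\it theory} we mean a finite set of axioms, possibly together with Ind for $\Delta_0$ formulas or for all formulas, and possibly together with $\BS$.
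An injective renaming of the variables of an axiom is also counted as an axiom.

We regard expressions as labelled trees.
The symbol $\forall$ has two arguments, a variable and a formula.
A {\it position} is a finite word describing a path from the root.
The {\it depth} of an expression is the greatest length of its positions.
When we count symbols, we count the nodes of the tree.

\begin{definition}\label{def-tower}
A {\it tower numbering} $\tau$ consists of a partial function $\var(i)$, a partial function $c_f(a_1,\ldots,a_k)$ for each logical or non-logical symbol $f$ with $k$ arguments, and a relation $\Ln(p,i,e)$.
They are given by $\Delta_0$ formulas and satisfy the following conditions.
\begin{description}
	\item [N1 :] $\ID$ proves that the functions are injective and have pairwise disjoint ranges, that $i\leq\var(i)$, and that $\Ln(p,i,e)$ implies $i,e\leq p$.
	\item [N2 :] $\ID$ proves that $c_f(a_1,\ldots,a_k)=e$ implies $2^{a_j}\leq e$ for each $j$.
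	\item [N3 :] For some $\kappa\in\omega$, $\EA$ proves the following. The function $\var$ is total, and each $c_f$ is defined on all positive arguments. Each value is positive and at most $\exp_\kappa(a)$, where $a$ is the largest argument, or $0$ if there is none. Every finite sequence of positive numbers is the sequence of lines of some $p$.
\end{description}
\end{definition}

Here $\var(i)$ is the code of the variable $v_i$, and $c_f$ computes the code of an expression with main symbol $f$ from the codes of its arguments.
The formula $\Ln(p,i,e)$ says that $e$ is the line of $p$ with index $i$.

Recursive coding by prime powers, as in \cite{Fef60}, gives a tower numbering.
For a concrete example, choose distinct positive numbers $n_f$ with $n_\neg=1$, and put
\[
	\var(i)=3^i,\qquad c_f(a_1,a_2,\ldots)=2^{n_f}\cdot3^{a_1}\cdot5^{a_2}\cdots.
\]
Let $\Ln(p,i,e)$ say that $p>0$ and that $i$ is a prime dividing $p$ with exponent $e$.
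The particular primes and tags play no role below.
From now on $\tau$ is an arbitrary tower numbering.

Since we work in $\ID$, we have to say how syntax is formalized.
For a position $u$ of length $n$, let $e|u=e'$ mean that there is a sequence $e=e_0,\ldots,e_n=e'$ in which $e_{j+1}$ is the argument of $e_j$ selected by the $j$-th letter of $u$.
By N2, we have $e_1\leq|e|$, and the later entries decrease strictly and are at most $||e||$.
So $u$ and the sequence have efficient codes bounded by a polynomial in $e$.
Hence the relation $e|u=e'$ is $\Delta_0$, and $\ID$ proves its recursion equations.
Induction along the sequence, from its end, gives the following proposition.

\begin{proposition}\label{prop-height}
$\ID$ proves that if $e|u$ is defined and $u$ has length $n$, then $2_n$ exists and $2_n\leq e$.
\end{proposition}

The {\it tree of $e$} consists of the positions $u$ for which $e|u$ is defined.
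The position $u$ is labelled by $f$ if $e|u$ is a value of $c_f$, and by $v_i$ if $e|u=\var(i)$.
We formalize the syntactic notions by their usual descriptions in terms of trees.
Thus $e$ is a formula if all its positions are labelled, the root carries a symbol that forms formulas, and the arguments of every symbol have the right sorts.
An occurrence of a variable is free if no quantifier above it binds that variable.
A formula $\forall x\varphi\to\psi$ is an instance of L2 if the following hold:
\begin{itemize}
	\item $\psi$ has the same label as $\varphi$ at each position of $\varphi$ which is not a free occurrence of $x$;
	\item the subtrees of $\psi$ at the free occurrences of $x$ in $\varphi$ are all equal;
	\item all occurrences of variables in these subtrees are free in $\psi$.
\end{itemize}
The class $\Delta_0$ and the other axioms are described in the same way.
Each description only quantifies over positions and compares labels.
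It is therefore $\Delta_0$, and it is invariant under injective renaming of variables.

\begin{definition}\leavevmode
\begin{itemize}
	\item $\Prf^\tau_U(p,e)$ is the $\Delta_0$ formula saying that $e$ is a line of $p$, and that every line of $p$ is a formula which is a logical axiom, is an axiom of $U$, or follows by a rule from lines with smaller indices.
	\item $\PR^\tau_U(e):\equiv\exists p\,\Prf^\tau_U(p,e)$.
	\item $\Con^\tau_U:\equiv\neg\PR^\tau_U(\gdl{\bot})$, where $\gdl{\varphi}$ is the numeral of the $\tau$-code of $\varphi$.
\end{itemize}
\end{definition}

This predicate places no restriction on proofs, and in the standard model it defines the set of theorems of $U$.

\section{The second incompleteness theorem in weak arithmetic}\label{sec-weak}

In this section we recall what is known for efficient numberings, in which the length of a code is proportional to the length of the expression.
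We call a proof coded in this way an {\it ordinary proof}, and write $\Con_U$ for the corresponding consistency statement.

\begin{theorem}[Pudl\'ak \cite{Pud85}]\label{thm-pud}
No consistent theory $U$ interprets $\Q+\Con_U$.
\end{theorem}

This should be compared with the theorem of Wilkie and Paris \cite{WP87} that even $\EA$ does not prove $\Con_{\Q}$.
Both results use Solovay's method of shortening cuts.
A {\it definable cut} is a formula which provably defines an initial segment containing $0$ and closed under successor.

\begin{theorem}[see {\cite[Chapter V, Section 5]{HP93}}]\label{thm-short}
In any theory containing $\Q$, every definable cut contains a definable cut which is closed under $+$ and $\times$ and satisfies $\ID+\Omega_1$.
In particular, $\Q$ interprets $\ID+\Omega_1$.
\end{theorem}

Let $U$ be finitely axiomatized, and let $\forall\vec x\,\theta_U(\vec x)$ be a Skolem normal form of the conjunction of its axioms.
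We assume that the Skolemized language has a constant.
The {\it Herbrand consistency statement} $\HCon_U$ is the $\Pi_1$ sentence, written with an efficient numbering, which says that every finite set of closed instances of $\theta_U$ and of the quantifier-free equality axioms is propositionally satisfiable.
A theory is {\it sequential} if it interprets $\Q$ and has a coding of finite sequences of arbitrary objects (see \cite{Pud85,HP93}).
Examples are ${\sf I}\Sigma_1$, ${\sf ACA}_0$ and ${\sf GB}$.

\begin{theorem}[Pudl\'ak \cite{Pud85}]\label{thm-hcon}
Every finitely axiomatized sequential theory $U$ proves $\HCon_U$ relativized to some definable cut.
\end{theorem}

By Theorems \ref{thm-pud} and \ref{thm-short}, $\HCon_U$ cannot be replaced by $\Con_U$ here when $U$ is consistent.

\section{Main Theorems}\label{sec-main}

Our first theorem shows that under a tower numbering, $\ID$ proves local $\Sigma_1$ reflection for itself and for stronger theories.

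\begin{theorem}\label{MT1}
Let $k\in\omega$, let $\pi$ be a $\Pi_1$ sentence, and let $T$ be the theory $\ID+\Omega_k+\BS+\pi$.
Then for every $\Sigma_1$ sentence $\sigma$,
\[
	\ID+\pi\vdash\PR^\tau_T(\gdl{\sigma})\to\sigma.
\]
In particular, $\ID+\pi\vdash\Con^\tau_T$.
\end{theorem}

The second theorem shows that Theorem \ref{thm-pud} fails for strong theories too.

\begin{theorem}\label{MT2}
Let $U$ be finitely axiomatized.
Then $\ID+\Omega_1+\HCon_U\vdash\Con^\tau_U$.
If $U$ is also sequential, then $U$ interprets $\ID+\Omega_1+\Con^\tau_U$ on a definable cut.
\end{theorem}

The third theorem shows that $\Omega_k$ and $\Omega_1$ cannot be replaced by $\exp$ in Theorem \ref{MT1} and in the last clause of Theorem \ref{MT2}.

\begin{theorem}\label{MT3}
No consistent theory $U$ interprets $\EA+\Con^\tau_U$.
\end{theorem}

\begin{corollary}\leavevmode
\begin{enumerate}
	\item If $U$ is one of $\ID$, $\ID+\Omega_k$ and $\ID+\BS$, or an extension of one of them by a $\Pi_1$ sentence, then $U\vdash\Con^\tau_U$.
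	\item $\Q$ interprets $\Q+\Con^\tau_{\Q}$.
\end{enumerate}
\end{corollary}
\begin{proof}
If every axiom of $U$ is an axiom of $T$, then $\Con^\tau_T$ implies $\Con^\tau_U$.
So Theorem \ref{MT1} gives the first clause, and it also gives $\ID\vdash\Con^\tau_{\Q}$.
The second clause follows by Theorem \ref{thm-short}.
\end{proof}

\begin{remark}
The numbers of $\PA$ embed, provably in $\PA$, onto an initial segment of any interpreted model of $\Q$.
So $\PA$ proves every $\Pi_1$ sentence $\pi$ for which it interprets $\Q+\pi$.
Together with our theorems this gives the following table.
The theories in the middle row are taken with finite axiomatizations and are assumed to be consistent.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$U$ & $U\vdash\Con^\tau_U$ & $U$ interprets $\Q+\Con^\tau_U$ \\
\hline
$\ID$, $\ID+\Omega_k$, $\ID+\BS$ & Yes & Yes \\
\hline
${\sf I}\Sigma_1$, ${\sf ACA}_0$, ${\sf GB}$ & No & Yes \\
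\hline
$\PA$ & No & No \\
\hline
\end{tabular}
\end{center}

The diagonal lemma holds for every computable numbering.
Hence $\PR^\tau_U$ does not satisfy L\"ob's derivability conditions for the theories in the first row.
Note that these theories do not prove the totality of the operations $c_\neg$ and $c_\to$.
\end{remark}

The proofs of Theorems \ref{MT1} and \ref{MT2} share two steps, which we present first.
The first step moves a $\tau$-coded proof into an initial segment where exponentiation is total.

\begin{definition}
In $\EA$, let $P$ be an ordinary proof with $s$ symbols in total, and let $d$ be the greatest depth of its lines.
We say that $P$ is {\it shallow} if $\exp_{\lfloor d/2\rfloor}(s)$ exists.
We say that $P$ is a {\it refutation} if $\neg v_0=v_0$ is one of its lines.
\end{definition}

Since $\EA$ has exponentiation, a proof remains shallow if $s$ is multiplied by a standard number and $d$ is increased by a standard number.

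\begin{lemma}\label{lem-transfer}
Let $M\models\ID$, let $\varphi$ be a standard formula, and suppose that $M\models\PR^\tau_U(\gdl{\varphi})$.
Then $M$ has an initial segment $I\models\EA$ in which $\varphi$ is a line of a shallow $U$-proof.
\end{lemma}

\begin{proof}
Let $M\models\Prf^\tau_U(p,\gdl{\varphi})$.
By $\Delta_0$ induction there is a greatest number $d$ which is the length of a position in a line of $p$.
By Proposition \ref{prop-height}, $2_d$ exists.
Put $h=\lfloor 2d/3\rfloor$ and
\[
	I=\{x\in M: x\leq 2_{h+n}\text{ for some }n\in\omega\}.
\]
All the numbers $2_{h+n}$ exist in $M$: they are standard if $d$ is standard, and otherwise $h+n\leq d$.
So $I$ is closed under exponentiation, and $I\models\EA$.
Put $g=h-\lfloor d/2\rfloor$.
Then
\begin{equation}\label{eq-d}
	d\leq 6g+4\leq 2_{g+4},
\end{equation}
and in particular $d\in I$.

We construct the proof inside $I$.
Let $K$ exceed the codes of all positions of length at most $d$.
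We may take $K=c_0^{\,d+1}$ with $c_0$ standard.
Let $F$ be the finite set of all formulas of depth at most $d$ whose variables are among $v_0,\ldots,v_{K-1}$.
Each of them has at most $K$ symbols.
So the total number of symbols in the members of $F$ is at most $\exp_c(d)$ for some standard $c$.

Let $D$ be the least subset of $F$ which contains the logical axioms and the axioms of $U$ that lie in $F$, and which is closed under those applications of the rules whose conclusions lie in $F$.
It is generated in finitely many stages, and each stage is invariant under permutations of $v_0,\ldots,v_{K-1}$.
Listing $D$ in the order of generation gives an ordinary $U$-proof $P\in I$.
By (\ref{eq-d}),
\[
	\exp_{\lfloor d/2\rfloor}(\exp_c(d))\leq 2_{\lfloor d/2\rfloor+c+g+4}=2_{h+c+4}\in I.
\]
Hence $P$ is shallow in $I$.

Call $\psi\in F$ a {\it copy} of $e\in M$ if the following hold: $\psi$ and the tree of $e$ have the same positions and the same labels other than variables, and two positions carry the same variable in $\psi$ exactly when they do so in $e$.
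This is a $\Delta_0$ relation in $M$, with parameters from $I$.

Every line $e$ of $p$ has a copy.
To see this, relabel each position $u$ that carries a variable by $v_{r(u)}$, where $r(u)$ is the least code of a position of $e$ carrying the same variable.
The new labelling is a $\Delta_0$-definable subset of an interval $[0,z)$ with $z\in I$.
As $2^z$ exists, $\Delta_0$ induction gives it a code below $2^z$, and so it belongs to $I$.
Moreover, any two copies of $e$ differ by a permutation of $v_0,\ldots,v_{K-1}$ in $I$.
So if one copy of $e$ is in $D$, then all are.

We show by $\Delta_0$ induction on the index of a line $e$ of $p$ that the copies of $e$ are in $D$.
\begin{itemize}
	\item If $e$ is an axiom, then its copies are axioms, because being an axiom is a property of the tree which is invariant under renaming.
	\item Suppose that $e$ follows by modus ponens from $e'$ and $c_\to(e',e)$. A copy of the latter line has the form $\psi'\to\psi$, where $\psi'$ and $\psi$ are copies of $e'$ and $e$. By the induction hypothesis, $\psi'$ and $\psi'\to\psi$ are in $D$. Hence $\psi\in D$.
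	\item Suppose that $e$ follows by generalization from $e'$. A copy of $e$ has the form $\forall x\psi'$, where $\psi'$ is a copy of $e'$. Since $\psi'\in D$, this copy is in $D$.
\end{itemize}
Thus a copy of $\varphi$ is a line of $P$.
After renaming the variables of $P$, this line is $\varphi$ itself.
\end{proof}

The second step is a soundness argument for shallow proofs.
From here to the end of Proposition \ref{prop-sound} we argue in $\EA$.
All sets below are finite and of elementary size in the given data.
Thus all recursions are bounded recursions, and all inductions are bounded inductions.

We fix a class of {\it basic} formulas.
It is either the class of quantifier-free formulas or, in the language of arithmetic, the class of $\Delta_0$ formulas.
A formula is {\it critical} if it begins with $\forall$ and is not basic.
Every critical formula can be written uniquely as $\forall x_1\cdots\forall x_l\,\theta$, where $\forall x_l\,\theta$ is critical and $\theta$ is not.
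We call $l$ its {\it block length}.
We define the {\it rank} and the {\it constituents} of a formula as follows.
\begin{itemize}
	\item A basic formula has rank $0$ and no constituents.
	\item The rank of a critical formula as above is the rank of $\theta$ plus $1$. Its only constituent is itself.
	\item The rank of a negation or implication is the greatest rank of its arguments. Its constituents are those of its arguments.
\end{itemize}

\begin{lemma}\label{lem-rank}
A formula of depth $d$ has rank at most $(d+1)/2$.
If it is not critical, then its rank is at most $d/2$.
\end{lemma}
\begin{proof}
We use induction on the formula.
The basic case is clear.
The arguments of a negation or implication have depth at most $d-1$, and hence rank at most $d/2$.
For a critical formula as above, $\theta$ is not critical and has depth at most $d-1$.
So the rank is at most $(d-1)/2+1$.
\end{proof}

Fix a shallow refutation $P$, whose non-logical axioms may be arbitrary formulas.
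Let $s$ be its total number of symbols, $d$ the greatest depth of its lines, and $b$ their greatest rank.
We have $s\geq4$, and so $8s(s+1)\leq\exp_2(s)$.
By Lemma \ref{lem-rank}, $b\leq\lfloor d/2\rfloor+1$.
Hence the number
\[
	L=\exp_b(8s(s+1))
\]
exists.

Let $\A$ be a finite structure for the language of $P$.
We consider sentences with parameters from $\A$.
The {\it normal form} of such a sentence is obtained by replacing each maximal variable-free term by its value in $\A$.
Let $\Sent$ be the set of all sentences in normal form which have at most $s$ symbols and use only variables of $P$.

For $\sigma=\forall x\varphi\in\Sent$ and $a\in\A$, let $\sigma(a)$ be the normal form of $\varphi[x:=a]$.
If $\sigma$ is critical with block length $l$, then $\sigma(\vec a)$ stands for $\sigma(a_1)\cdots(a_l)$.
A {\it valuation} $e$ maps the variables of $P$ to elements of $\A$, and $e^a_x$ is $e$ with the value at $x$ changed to $a$.
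For a subformula $\varphi$ of a line of $P$, let $\varphi[e]\in\Sent$ be the normal form of the result of replacing the free variables by their values.
These operations do not affect whether a subformula is basic or critical.
So $\varphi[e]$ has the same rank as $\varphi$, and $\sigma(\vec a)$ has smaller rank than $\sigma$.
We have the literal identities
\begin{equation}\label{eq-subst}
	((\forall x\varphi)[e])(a)=\varphi[e^a_x],\qquad (\varphi[x:=t])[e]=\varphi[e^{t[e]}_x],
\end{equation}
where $t[e]$ is the value of $t$ under $e$.

\begin{definition}
A {\it ladder} for $P$ is a finite structure $\A$ together with nonempty subsets $A_0\subseteq A_1\subseteq\cdots\subseteq A_L$ satisfying the following conditions.
\begin{itemize}
	\item (a): For $i<L$, each variable-free term with at most $s$ symbols and with parameters in $A_i$ has its value in $A_{i+1}$.
	\item (b): For $i\leq L$, if a basic sentence $\sigma=\forall x\varphi\in\Sent$ with parameters in $A_i$ is false in $\A$, then $\sigma(a)$ is false in $\A$ for some $a\in A_i$.
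\end{itemize}
\end{definition}

Fix a ladder.
Consider a pair $\alpha=(i,v)$, where $i\leq L$ and $v$ is a partial function from the critical sentences of $\Sent$ to $\{0,1\}$.
We call $i$ the {\it level} of $\alpha$.
We say that $\alpha$ {\it decides} a sentence if all its constituents are in the domain of $v$.
A decided sentence is {\it true} or {\it false under $\alpha$}: basic sentences have their values in $\A$, critical sentences have the values given by $v$, and $\neg$ and $\to$ obey the truth tables.
We say that $\alpha$ {\it refutes} a critical sentence $\sigma$ if $\sigma(\vec a)$ is false under $\alpha$ for some $\vec a$ from $A_i$.
A pair $(j,w)$ {\it extends} $(i,v)$ if $i\leq j$ and $v\subseteq w$.
Truth, falsity and refutation are preserved under extension.

\begin{definition}
A pair $\alpha=(i,v)$ is an {\it $r$-assignment} if every $\sigma$ in the domain of $v$ has rank at most $r+1$ and satisfies
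\begin{equation}\label{eq-star}
	v(\sigma)=0\ \text{ if and only if }\ \alpha\text{ refutes }\sigma.
\end{equation}
We define sets $G_r(n)$ of $r$-assignments by recursion on $n$.
\begin{itemize}
	\item $G_r(0)$ is the set of all $r$-assignments.
	\item An $r$-assignment $\alpha$ of level $i$ is in $G_r(n+1)$ if every $\sigma\in\Sent$ of rank at most $r$ with parameters in $A_i$ is decided by some extension of $\alpha$ which is in $G_r(n)$ and has level greater than $i$.
\end{itemize}
\end{definition}

Informally, the members of $G_r(n)$ can answer $n$ further questions of rank at most $r$.
Induction on $n$ shows that $G_r(n+1)\subseteq G_r(n)$.
By asking about a sentence $a=a$ with $a\in A_0$, we see that each member of $G_r(n+1)$ has an extension of greater level in $G_r(n)$.

The next lemma says that a question of rank $r+1$ can be answered at the cost of half of the remaining questions.

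\begin{lemma}\label{lem-half}
Let $n\geq1$, and let $\alpha\in G_r(2n)$ have level $i$.
Let $\sigma\in\Sent$ be a critical sentence of rank at most $r+1$ with parameters in $A_i$.
Then some extension of $\alpha$ in $G_r(n)$ decides $\sigma$.
\end{lemma}

\begin{proof}
If the rank of $\sigma$ is at most $r$, this follows from the definition, since $2n-1\geq n$.
So let the rank be $r+1$.

For an $r$-assignment $\gamma$, let $\gamma^*$ be $\gamma$ with the value of $\sigma$ set to $0$ if $\gamma$ refutes $\sigma$, and to $1$ otherwise.
By (\ref{eq-star}), $\gamma^*$ extends $\gamma$.
The sentence $\sigma$ is not a constituent of any sentence of rank at most $r$.
Hence $\gamma$ and $\gamma^*$ agree on all such sentences, and so they refute the same sentences of rank at most $r+1$.
Therefore $\gamma^*$ is an $r$-assignment.
We distinguish two cases.

\vspace{0.1in}
{\it Case 1: Some extension $\beta\in G_r(n)$ of $\alpha$ refutes $\sigma$.}

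We show by induction on $m$ that if $\gamma\in G_r(m)$ refutes $\sigma$, then $\gamma^*\in G_r(m)$.
The case $m=0$ was shown above.
Let $\gamma\in G_r(m+1)$ refute $\sigma$.
Given a question for $\gamma^*$, take an extension $\delta\in G_r(m)$ of $\gamma$ of greater level which decides it.
Then $\delta$ also refutes $\sigma$.
So $\delta^*$ extends $\gamma^*$, and $\delta^*\in G_r(m)$ by the induction hypothesis.
This completes the induction, and $\beta^*$ is as required.

\vspace{0.1in}
{\it Case 2: No extension of $\alpha$ in $G_r(n)$ refutes $\sigma$.}

We show by induction on $m$ that if $\gamma\in G_r(n+m)$ extends $\alpha$, then $\gamma^*\in G_r(m)$.
The case $m=0$ is again clear.
Let $\gamma\in G_r(n+m+1)$ extend $\alpha$.
Given a question for $\gamma^*$, take an extension $\delta\in G_r(n+m)$ of $\gamma$ of greater level which decides it.
Both $\gamma$ and $\delta$ are extensions of $\alpha$ in $G_r(n)$, so neither refutes $\sigma$.
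Hence $\delta^*$ extends $\gamma^*$, and $\delta^*\in G_r(m)$ by the induction hypothesis.
Taking $m=n$, we see that $\alpha^*$ is as required.
\end{proof}

\begin{lemma}\label{lem-exist}
$(0,\emptyset)\in G_b(4s)$.
\end{lemma}

\begin{proof}
We first show by induction on $n$ that
\begin{equation}\label{eq-step}
	G_r(2^{(s+1)n})\subseteq G_{r+1}(n).
\end{equation}
For $n=0$, note that every $r$-assignment is an $(r+1)$-assignment.
For the induction step, put $N=2^{(s+1)n}$ and let $\alpha\in G_r(2^{s+1}N)$ have level $i$.
Let $\sigma\in\Sent$ have rank at most $r+1$ and parameters in $A_i$.
It has at most $s$ constituents.
Applying Lemma \ref{lem-half} to them in turn, we obtain an extension of $\alpha$ in $G_r(2N)$ which decides $\sigma$.
This has an extension of greater level in $G_r(N)$, and $G_r(N)\subseteq G_{r+1}(n)$ by the induction hypothesis.
So $\alpha\in G_{r+1}(n+1)$.

Put $n_b=4s$ and $n_r=2^{(s+1)n_{r+1}}$ for $r<b$.
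The numbers $y_r=2(s+1)n_r$ are at least $4$, and
\[
	y_r=2(s+1)\,2^{y_{r+1}/2}\leq y_{r+1}2^{y_{r+1}/2}\leq 2^{y_{r+1}}.
\]
So these numbers exist, and $n_0\leq\exp_b(y_b)=L$.

Sentences of rank $0$ have no constituents.
Hence $(i,\emptyset)\in G_0(L-i)$ for every $i\leq L$, by downward induction on $i$.
Thus $(0,\emptyset)\in G_0(n_0)$, and (\ref{eq-step}) gives $(0,\emptyset)\in G_r(n_r)$ for every $r\leq b$.
\end{proof}

From now on we write $G(n)$ for $G_b(n)$.
All formulas considered are subformulas of lines of $P$, and so have rank at most $b$.

\begin{lemma}\label{lem-quant}
Let $\alpha$ be a $b$-assignment of level $i$, and let $e$ take values in $A_i$.
\begin{enumerate}
	\item If $\alpha\in G(n+2)$, then some extension of $\alpha$ in $G(n)$ decides $\varphi[e]$.
	\item If $(\forall x\varphi)[e]$ is true under $\alpha$ and $a\in A_i$, then $\varphi[e^a_x]$ is not false under $\alpha$.
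	\item If $\alpha\in G(n+2)$ and $(\forall x\varphi)[e]$ is false under $\alpha$, then there are an extension $\beta\in G(n)$ of $\alpha$, of level $j$ say, and an $a\in A_j$ such that $\varphi[e^a_x]$ is false under $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Pass to an extension in $G(n+1)$ of level $j>i$.
By (a), the parameters of $\varphi[e]$ lie in $A_j$.
Now apply the definition of $G(n+1)$.

For the other clauses put $\sigma=(\forall x\varphi)[e]$.
By (\ref{eq-subst}), $\sigma(a)=\varphi[e^a_x]$.

2. This is clear if $\sigma$ is basic.
Let $\sigma$ be critical, and suppose that $\sigma(a)$ is false under $\alpha$.
If the block length of $\sigma$ is $1$, then $\alpha$ refutes $\sigma$.
Otherwise $\sigma(a)$ is critical, so $\alpha$ refutes $\sigma(a)$ by (\ref{eq-star}), and again $\alpha$ refutes $\sigma$.
This contradicts (\ref{eq-star}) for $\sigma$.

3. If $\sigma$ is basic, pass to an extension of greater level in $G(n+1)$ and use (a) and (b).
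Let $\sigma$ be critical.
By (\ref{eq-star}), $\sigma(\vec a)$ is false under $\alpha$ for some $\vec a$ from $A_i$.
Put $a=a_1$.
If the block length is $1$, take $\beta=\alpha$.
Otherwise, by clause 1, take an extension $\beta\in G(n)$ deciding the critical sentence $\sigma(a)$.
Since $\beta$ refutes $\sigma(a)$, this sentence is false under $\beta$ by (\ref{eq-star}).
\end{proof}

We call a formula $\varphi$ {\it $n$-valid} if there are no $\alpha=(i,v)\in G(n)$ and valuation $e$ into $A_i$ such that $\varphi[e]$ is false under $\alpha$.
An $n$-valid formula is $m$-valid for all $m\geq n$.

\begin{proposition}\label{prop-sound}
For every ladder for the shallow refutation $P$, some non-logical axiom of $P$ is not $4$-valid.
\end{proposition}

\begin{proof}
We first show that the logical axioms are $4$-valid.
Suppose that the instance at $e$ of such an axiom is false under $\alpha\in G(4)$, where $\alpha$ has level $i$ and $e$ takes values in $A_i$.
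\begin{itemize}
	\item L1: This is impossible, because truth under $\alpha$ obeys the truth tables.
	\item L2: Put $a=t[e]$. Then $(\forall x\varphi)[e]$ is true, and $\varphi[e^a_x]$ is false by (\ref{eq-subst}). Pass to an extension of level $j>i$. By (a) we have $a\in A_j$, contrary to Lemma \ref{lem-quant}.2.
	\item L3: Here $(\forall x(\varphi\to\psi))[e]$ and $(\forall x\varphi)[e]$ are true, and $(\forall x\psi)[e]$ is false. Lemma \ref{lem-quant}.3 gives an extension in $G(2)$ under which some $\psi[e^a_x]$ is false. Lemma \ref{lem-quant}.1 gives a further extension deciding $(\varphi\to\psi)[e^a_x]$, and hence also $\varphi[e^a_x]$. Both sentences are true by Lemma \ref{lem-quant}.2. This contradicts the falsity of $\psi[e^a_x]$.
	\item L4: Here $\varphi[e]$ is true, and Lemma \ref{lem-quant}.3 gives an extension under which some $\varphi[e^a_x]$ is false. But these are the same sentence.
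	\item L5: The formula $x=x$ is true in $\A$. If $(x=y)[e]$ is true, then $e(x)=e(y)$. So $(\varphi[z:=x])[e]$ and $(\varphi[z:=y])[e]$ are the same sentence by (\ref{eq-subst}).
\end{itemize}

Next, if the premises of a rule are $n$-valid, then its conclusion is $(n+2)$-valid.
For generalization, this is Lemma \ref{lem-quant}.3.
For modus ponens, suppose that $\psi[e]$ is false under a member of $G(n+2)$.
By Lemma \ref{lem-quant}.1, some extension in $G(n)$ decides $(\varphi\to\psi)[e]$.
Under this extension, one of $\varphi[e]$ and $(\varphi\to\psi)[e]$ is false.

Suppose that all non-logical axioms of $P$ are $4$-valid.
By induction, the $m$-th line of $P$ is $4m$-valid for $m\geq1$.
Since $P$ has at most $s$ lines, $\neg v_0=v_0$ is $4s$-valid.
But every instance of this formula is false under $(0,\emptyset)$.
This contradicts Lemma \ref{lem-exist}.
\end{proof}

\subsection{Proof of Theorem \ref{MT1}}

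Suppose, for a contradiction, that $M$ is a model of $\ID+\pi+\PR^\tau_T(\gdl{\sigma})+\neg\sigma$.
By Lemma \ref{lem-transfer}, there is an initial segment $I\models\EA$ of $M$ in which $\sigma$ is a line of a shallow $T$-proof.
The $\Pi_1$ sentences $\pi$ and $\neg\sigma$ hold in $I$.

There is a standard finite set $\Theta$ of $\Delta_0$ formulas whose universal closures hold in $I$ and logically imply $\pi$, $\neg\sigma$ and the axioms of $\Q$.
For the axioms of $\Q$, it suffices to bound their existential quantifiers.
Each of $\pi$, $\neg\sigma$, $\Omega_k$ and the axioms of $\Q$ has a standard derivation from $\Theta\cup\{\exists y\,\delta_k(x,y)\}$.
We insert renamed copies of these derivations into our proof, and append a derivation of $\neg v_0=v_0$ from $\sigma$ and $\neg\sigma$.
The result is a shallow refutation $P$ in $I$.
Up to renaming, each of its non-logical axioms is a member of $\Theta$, the formula $\exists y\,\delta_k(x,y)$, or an instance of Ind or Coll for a $\Delta_0$ formula.

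We now work in $I$, with $s$ and $L$ defined from $P$ as above.
Put
\[
	y_0=2,\qquad y_{j+1}=(y_j+k)^2,\qquad a_j=\exp_k(y_j).
\]
These numbers exist for all $j$, because $y_j+k\leq(k+2)^{3^j}$ and $k$ is standard.
Induction on $k$ shows that for $y\geq2$ we have $\exp_k(y)^2\leq\exp_k(y^2)$, and that $x\leq\exp_k(y)$ implies $\omega_k(x)\leq\exp_k((y+k)^2)$.
Hence
\begin{equation}\label{eq-growth}
	a_j^2\leq a_{j+1},\qquad\text{and}\qquad \omega_k(x)\leq a_{j+1}\ \text{ for }x\leq a_j.
\end{equation}
Let $N=a_{s(L+1)}$.
Let $\A$ be the interval $[0,N]$ with its usual order, and with $S$, $+$ and $\times$ truncated at $N$.
Put $A_i=[0,a_{si}]$ for $i\leq L$.

\vspace{0.1in}
{\bf Claim 1.}
This is a ladder for $P$, with the $\Delta_0$ formulas as basic formulas.
\begin{proof}
By (\ref{eq-growth}), each operation sends arguments at most $a_j$ to a value at most $a_{j+1}$.
This gives (a).
A basic universal sentence in normal form is $\forall x(x\leq a\to\varphi)$, where $a$ is a parameter.
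Since $A_i$ is an initial segment, (b) follows.
\end{proof}

\vspace{0.1in}
{\bf Claim 2.}
The axioms of $P$ which come from $\Theta\cup\{\exists y\,\delta_k(x,y)\}$ are $1$-valid.
\begin{proof}
Consider a standard $\Delta_0$ formula with at most $s$ symbols, evaluated at arguments from $A_L$.
Every number that occurs in the evaluation is bounded by the result of at most $s$ successive operations on numbers from $A_L$.
So it is at most $N$, and the formula has the same truth value in $\A$ as in $I$.
Hence the axioms from $\Theta$ are $0$-valid.

Suppose that $(\exists y\,\delta_k)[e]$ is false under some $\alpha\in G(1)$ of level $i$, where $e$ takes values in $A_i$.
Then $(\forall y\neg\delta_k)[e]$ is true under an extension of level $j>i$.
By (\ref{eq-growth}), the number $a=\omega_k(e(x))$ is in $A_j$.
But $(\neg\delta_k)[e^a_y]$ is false, contrary to Lemma \ref{lem-quant}.2.
\end{proof}

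\vspace{0.1in}
{\bf Claim 3.}
The instances of Ind in $P$ are $2$-valid.
\begin{proof}
Suppose that the instance for $\varphi$ is false at $e$ under some $\alpha\in G(2)$.
Then $\varphi[e^0_x]$ and $(\forall x(\varphi\to\varphi[x:=Sx]))[e]$ are true, and $(\forall x\varphi)[e]$ is false.
By Lemma \ref{lem-quant}.3, there are an extension $\beta$ of some level $j$ and an $a\in A_j$ such that the basic sentence $\varphi[e^a_x]$ is false in $\A$.
The least such $a$ is of the form $a'+1$, and $a'\in A_j$.
By (\ref{eq-subst}), $(\varphi\to\varphi[x:=Sx])[e^{a'}_x]$ is false in $\A$.
This contradicts Lemma \ref{lem-quant}.2 for $\beta$.
\end{proof}

\vspace{0.1in}
{\bf Claim 4.}
The instances of Coll in $P$ are $4$-valid.
\begin{proof}
Suppose that the instance for $\varphi$ is false at $e$ under some $\alpha\in G(4)$ of level $i$, where $e$ takes values in $A_i$.
Let $\chi$ be the $\Delta_0$ formula $\forall x{\leq}u\,\exists y{\leq}z\,\varphi$.
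Then $(\forall x(x\leq u\to\exists y\,\varphi))[e]$ and $(\forall z\neg\chi)[e]$ are true under $\alpha$.

For $a\leq e(u)$, let $\mu(a)$ be the least $c\in\A$ such that $\varphi[(e^a_x)^c_y]$ is true in $\A$, and let $\mu(a)=N+1$ if there is none.
Choose $a\leq e(u)$ for which $\mu(a)$ is greatest.
Then $a\in A_i$.
By Lemma \ref{lem-quant}.1, some extension in $G(2)$ decides $(x\leq u\to\exists y\,\varphi)[e^a_x]$.
By Lemma \ref{lem-quant}.2 this sentence is true, and so $(\forall y\neg\varphi)[e^a_x]$ is false.
By Lemma \ref{lem-quant}.3, there are a further extension $\beta$ of some level $j$ and a $c\in A_j$ such that $\varphi[(e^a_x)^c_y]$ is true in $\A$.

Now $\mu(a')\leq\mu(a)\leq c$ for all $a'\leq e(u)$.
Hence $\chi[e^c_z]$ is true in $\A$.
Since $(\forall z\neg\chi)[e]$ is true under $\beta$, this contradicts Lemma \ref{lem-quant}.2.
\end{proof}

By Claims 1 to 4, we have a ladder for which all non-logical axioms of $P$ are $4$-valid.
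This contradicts Proposition \ref{prop-sound}.
So there is no such model $M$, and the first assertion of Theorem \ref{MT1} follows by the completeness theorem.
The second assertion is the case where $\sigma$ is $\bot$.
\qed

\subsection{Proof of Theorem \ref{MT2}}

Suppose that $M$ is a model of $\ID+\Omega_1+\HCon_U+\neg\Con^\tau_U$.
By Lemma \ref{lem-transfer}, there is an initial segment $I\models\EA$ with a shallow $U$-proof of $\bot$.
The $\Pi_1$ sentence $\HCon_U$ holds in $I$.
Each axiom of $U$ has a standard derivation from the quantifier-free formula $\theta_U$.
Inserting these derivations, we obtain in $I$ a shallow refutation $P$, in the Skolemized language, whose non-logical axioms are renamings of $\theta_U$.
We may assume that $\theta_U$ is a line of $P$.

We work in $I$, and take the quantifier-free formulas as basic.
Let $s$ and $L$ be defined from $P$, and put $N=s(L+1)$.
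Let $H_j$ be the finite set of closed terms of depth at most $j$.
By $\HCon_U$, some propositional assignment satisfies all instances of $\theta_U$ and of the equality axioms by terms from $H_N$.
For $t,t'\in H_N$, write $t\approx t'$ if it makes $t=t'$ true.
This is an equivalence relation.

Let $\A$ have domain $H_N/{\approx}$.
The relation symbols are interpreted according to the assignment, and each constant by its class.
A function symbol $f$ sends the classes of terms $\vec t$ from $H_{N-1}$ to the class of $f(\vec t\,)$, and it takes some fixed value on all other tuples.
This is well defined by the equality axioms.
Every term in $H_N$ denotes its own class.

Let $A_i$ be the set of classes of the terms in $H_{si}$.
Then (a) holds, and (b) is vacuous.
So we have a ladder for $P$.
If the terms $\vec t$ are in $H_{sL}$, then all terms occurring in $\theta_U(\vec t\,)$ are in $H_N$.
Hence $\theta_U(\vec t\,)$ is true in $\A$.
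So all non-logical axioms of $P$ are $0$-valid, contrary to Proposition \ref{prop-sound}.
This proves the first assertion.

Suppose now that $U$ is sequential.
By Theorems \ref{thm-hcon} and \ref{thm-short}, and the downward persistence of $\Pi_1$ sentences, $U$ has a definable cut satisfying $\ID+\Omega_1+\HCon_U$.
By the first assertion, this cut satisfies $\Con^\tau_U$.
\qed

\subsection{Proof of Theorem \ref{MT3}}

In $\EA$, the formula ``$2_n$ exists'' is a definable cut.
By Theorem \ref{thm-short}, it contains a definable cut $J$ satisfying $\ID+\Omega_1$.

We argue in $\EA$.
Suppose that $q\in J$ codes an ordinary $U$-proof of $\bot$.
The depths of its formulas and the indices of its variables are at most $q$.
Put $m=\kappa(q+1)+q$, with $\kappa$ as in N3.
Then $m\in J$, so $2_m$ exists.
By N3 and induction on $j$, each expression of depth $j$ in the proof has a $\tau$-code, and this code is at most $\exp_{\kappa(j+1)}(q)\leq 2_m$.
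The induction is bounded by $2_m$.
By N3 again, the $\tau$-codes of the lines are the lines of some $p$.
Then $\Prf^\tau_U(p,\gdl{\bot})$ holds.

We have shown that $\EA+\Con^\tau_U$ proves $\Con_U$ relativized to $J$.
So it interprets $\Q+\Con_U$.
By Theorem \ref{thm-pud}, a consistent theory $U$ cannot interpret it.
\qed

\begin{remark}
The translation just given, together with Lemma \ref{lem-transfer}, shows that ${\sf I}\Sigma_1$ proves $\Con^\tau_U\leftrightarrow\Con_U$.
Thus the two statements can be distinguished only in theories which do not prove the totality of $n\mapsto 2_n$.
\end{remark}

\begin{remark}
The proofs are not sensitive to the usual variations of the Hilbert calculus.
Further schemes of valid quantifier-free formulas, such as other forms of the equality axioms, are $0$-valid.
Universal closures of axioms are obtained by generalization without increasing the greatest depth of a proof.
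If substitution renames bound variables, we identify the sentences of $\Sent$ that differ only in the names of bound variables, and (\ref{eq-subst}) continues to hold.

On the other hand, Lemma \ref{lem-rank} does use the fact that only one quantifier is primitive, so that a connective separates any two blocks.
We make no claim about tower numberings in which both quantifiers are primitive.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Ara90}
Toshiyasu Arai.
\newblock Derivability conditions on {R}osser's provability predicates.
\newblock {\em Notre Dame Journal of Formal Logic}, 31(4):487--497, 1990.

\bibitem{BS76}
Amala Bezboruah and John~C. Shepherdson.
\newblock G{\"o}del's second incompleteness theorem for {$Q$}.
\newblock {\em The Journal of Symbolic Logic}, 41(2):503--512, 1976.

\bibitem{Bus15}
Samuel~R. Buss.
\newblock Cut elimination in situ.
\newblock In {\em Gentzen's Centenary: The Quest for Consistency}, pages 245--277. Springer, 2015.

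\bibitem{Fef60}
Solomon Feferman.
\newblock Arithmetization of metamathematics in a general setting.
\newblock {\em Fundamenta Mathematicae}, 49:35--92, 1960.

\bibitem{Ger05}
Philipp Gerhardy.
\newblock The role of quantifier alternations in cut elimination.
\newblock {\em Notre Dame Journal of Formal Logic}, 46(2):165--171, 2005.

\bibitem{Gra21}
Balthasar Grabmayr.
\newblock On the invariance of {G}{\"o}del's second theorem with regard to numberings.
\newblock {\em The Review of Symbolic Logic}, 14(1):51--84, 2021.

\bibitem{HP93}
Petr H{\'a}jek and Pavel Pudl{\'a}k.
\newblock {\em Metamathematics of First-Order Arithmetic}.
\newblock Springer-Verlag, Berlin, 1993.

\bibitem{Kur19}
Taishi Kurahashi.
\newblock Rosser provability and the second incompleteness theorem.
\newblock arXiv preprint, 2019.

\bibitem{Pak19}
Fedor Pakhomov.
\newblock A weak set theory that proves its own consistency.
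\newblock arXiv:1907.00877, 2019.

\bibitem{Pud85}
Pavel Pudl{\'a}k.
\newblock Cuts, consistency statements and interpretations.
\newblock {\em The Journal of Symbolic Logic}, 50(2):423--441, 1985.

\bibitem{PB95}
Pavel Pudl{\'a}k and Samuel~R. Buss.
\newblock How to lie without being (easily) convicted and the lengths of proofs in propositional calculus.
\newblock In {\em Computer Science Logic '94}, volume 933 of {\em Lecture Notes in Computer Science}, pages 151--162. Springer, 1995.

\bibitem{Vis26}
Albert Visser.
\newblock On a theorem by {B}ezboruah and {S}hepherdson.
\newblock arXiv:2603.06068, 2026.

\bibitem{WP87}
Alex~J. Wilkie and Jeff~B. Paris.
\newblock On the scheme of induction for bounded arithmetic formulas.
\newblock {\em Annals of Pure and Applied Logic}, 35:261--302, 1987.

\bibitem{Wil01}
Dan~E. Willard.
\newblock Self-verifying axiom systems, the incompleteness theorem and related reflection principles.
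\newblock {\em The Journal of Symbolic Logic}, 66(2):536--596, 2001.

\bibitem{Zha91}
Wenhui Zhang.
\newblock Cut elimination and automatic proof procedures.
\newblock {\em Theoretical Computer Science}, 91(2):265--284, 1991.

\end{thebibliography}

\end{document}
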